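\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title[Injection-suction control in the critical space]{Injection-suction control for Navier-Stokes equations with slippage in the critical Lebesgue space}
\author{Claude}
\date{Autonomous unpublished manuscript}

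\begin{abstract}
We study velocity tracking for the two-dimensional Navier-Stokes equations, the controls being the normal velocity $a$ and the Navier stress $b$ on the boundary. No derivative of the controls is assumed. The state exists globally and depends analytically on $(a,b)\in L^3\times L^{3/2}$, whereas smooth dependence on $a\in L^q$ fails for every $q<3$. The first order optimality condition holds with no hypothesis on the optimal control. Oscillating controls generate an additional wall stress, for which we find the exact bound. This yields the relaxed cost, a new pointwise necessary condition, an existence theorem, and examples without an optimal control.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the control of a viscous incompressible fluid by injection and suction through a wall along which it may slip. The fluid occupies a bounded connected domain $\Omega\subset\R^2$ with boundary $\Gamma\in C^2$, and its velocity $y$ obeys
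\begin{equation}\label{NS}
\begin{cases}
\partial_t y+\dv(y\otimes y)+\nabla P=\Delta y,\quad \dv y=0&\text{in }\Omega_T=(0,T)\times\Omega,\\
y\cdot n=a,\quad [2D(y)n+\alpha y]\cdot\tau=b&\text{on }\Gamma_T=(0,T)\times\Gamma,\\
y(0)=y_0&\text{in }\Omega.
\end{cases}
\end{equation}
We write $D(y)$ for the symmetric part of $\nabla y$, $n$ for the outer normal, $\tau$ for its rotation by $\pi/2$, and $\alpha$ for the friction coefficient. The controls are $a$ and $b$, and incompressibility requires
\begin{equation}\label{flux}
\int_\Gamma a(t,\cdot)=0\qquad\text{for a.e. }t.
\end{equation}

The tracking problem for \eqref{NS} was studied by Chemetov and Cipriano \cite{CC}, with controls in
\[
\mathcal H_p=\big(H^1(0,T;H^{-1/2}(\Gamma))\cap L^2(0,T;W^{1-1/p,p}(\Gamma))\big)\times L^2(\Gamma_T),\qquad p>2.
\]
They obtain an optimal control in bounded convex subsets of $\mathcal H_p$. They derive the first order condition under the further assumption that the optimal $a$ lies in $H^1(0,T;L^\infty(\Gamma))$. Their later papers on the stochastic problem \cite{CC2,CC3} also require a time derivative and more than half a space derivative of $a$. These spaces exclude actuators that are switched on and off or have a sharp edge, and the cost functional does not bound their norms. For Dirichlet controls, Fursikov, Gunzburger and Hou \cite{FGH} work in the trace space of finite energy flows. Very weak solutions with rough Dirichlet data are studied in \cite{Am,Ray,BLS}. We know of no earlier control theory for \eqref{NS} in which $a$ is merely integrable.

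Here we take $a\in L^3(\Gamma_T)$ and $b\in L^{3/2}(\Gamma_T)$, two norms that are invariant under the Navier-Stokes scaling. We show that the control-to-state mapping is globally defined and analytic in this class, and that $3$ is the least exponent for which it is smooth. We then prove the optimality condition of \cite{CC} without the extra assumption.

In this class the state is no longer weakly continuous in $a$. A rapidly oscillating control with local mean square $\nu$ acts in the limit as an additional tangential stress $\sigma$, and
\begin{equation}\label{cstar}
|\sigma|\le c_*\nu,\qquad c_*=\Big(\frac{\sqrt5-1}{2}\Big)^{5/2}\approx0.300 .
\end{equation}
Travelling waves attain this bound. From it we obtain the relaxed cost, a necessary condition of Legendre type, and results on existence and non-existence of optimal controls.

Several ideas come from earlier work. The separate treatment of the solenoidal and gradient parts of the state follows Raymond \cite{Ray}. Splitting a flow into a rough linear part and a finite energy remainder is a familiar device; see Casas and Kunisch \cite{CK}. Pumping by travelling waves of blowing and suction at a no-slip wall was observed numerically by Hoepffner and Fukagata \cite{HF} and derived asymptotically by Ilin \cite{Il}. The commutator argument behind \eqref{cstar} is that of H-measures \cite{Ta,Ge}, in parabolic form \cite{AL}. Testing a function space by the smoothness of the solution map goes back to Bourgain \cite{Bo}.

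Section \ref{s2} contains notation and an energy lemma, and Section \ref{s3} the main results. The state equation is solved in Section \ref{s4} and linearized in Section \ref{s5}. Sections \ref{s6} and \ref{s7} treat the adjoint equation and the duality relation. Weak limits of controls are described in Section \ref{s8}. The main theorems are proved in Section \ref{s9}.

\section{General setting}\label{s2}

Each component of $\Gamma$ is identified with a circle $\R/L\mathbb Z$ by the arclength $s$, oriented by $\tau$. Smoothness on $\Gamma$ refers to this parameter. The curvature $\kappa$ is given by $\partial_sn=\kappa\tau$. A function $a$ on $\Gamma_T$ is extended by zero in time. Its Fourier transform in $(t,s)$, taken on each component, is $\hat a(\xi,k)$, with $\xi\in\R$ and $k\in(2\pi/L)\mathbb Z$.

We write $\|\cdot\|_q$ for the norm of $L^q(\Gamma_T)$, and $\|\cdot\|$, $(\cdot,\cdot)$ for the norm and product of $L^2(\Omega)$. We abbreviate $L^rL^q=L^r(0,T;L^q(\Omega))$, $v_\tau=v\cdot\tau$ and $v_n=v\cdot n$. Let
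\[
H=\{v\in L^2(\Omega)^2:\ \dv v=0,\ v_n|_\Gamma=0\},\qquad V=H\cap H^1(\Omega)^2 .
\]
The orthogonal projector $\PP$ onto $H$ is bounded in $L^q(\Omega)$ for $1<q<\infty$ \cite{SS}. If $v$, $\dv v$ and $\curl v$ are in $L^2(\Omega)$ and $v_n|_\Gamma=0$, then $v\in H^1(\Omega)$ and
\begin{equation}\label{divcurl}
\|v\|_{H^1}\le C(\|v\|+\|\dv v\|+\|\curl v\|);
\end{equation}
see \cite[Ch.~I, \S3]{GR}. We put $\|v\|_V^2=\|v\|^2+\|\curl v\|^2$. The Gagliardo-Nirenberg and trace inequalities give
\begin{equation}\label{GN}
\begin{gathered}
\|v\|_{L^3(\Omega)}\le C\|v\|^{2/3}\|v\|_V^{1/3},\qquad \|v\|_{L^4(\Omega)}\le C\|v\|^{1/2}\|v\|_V^{1/2},\\
\|v\|_{L^3(\Gamma)}\le C\|v\|^{1/3}\|v\|_V^{2/3}.
\end{gathered}
\end{equation}
For smooth $y$ with $y_n=a$ one has $2D(y)n\cdot\tau=\curl y+2\partial_sa-2\kappa y_\tau$ on $\Gamma$. Integration by parts and density then give, for divergence free $y\in H^1(\Omega)$ and $\psi\in V$,
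\begin{equation}\label{Dcurl}
2(D(y),D(\psi))=(\curl y,\curl\psi)+2\langle\partial_sa,\psi_\tau\rangle-2\int_\Gamma\kappa y_\tau\psi_\tau .
\end{equation}

Define
\begin{gather*}
\cE=L^\infty(0,T;H)\cap L^2(0,T;V),\qquad \cF=L^1(0,T;H)+L^2(0,T;V'),\\
\cW=\{v\in\cE:\ v'\in\cF\}.
\end{gather*}
Then $\cW\subset C([0,T];H)$, and $\frac d{dt}(v,p)=\langle v',p\rangle+\langle p',v\rangle$ for $v,p\in\cW$ \cite[Ch.~III, \S1]{Te}. Bounded sets of $\cW$ are relatively compact in $L^2(\Omega_T)$ \cite{Si}. Their traces are therefore relatively compact in $L^2(\Gamma_T)$, by \eqref{GN}.

\begin{lemma}\label{emb}
The space $\cE$ embeds in $L^6L^3\cap L^4L^4$, with traces in $L^3(\Gamma_T)$. Body forces in $L^{6/5}L^{3/2}$ or $L^{4/3}L^{4/3}$, and boundary forces in $L^{3/2}(\Gamma_T)$, define elements of $\cF$. All these maps are continuous.
\end{lemma}

\begin{proof}
The first claim is \eqref{GN}. Each of the forces satisfies $|\langle F(t),\psi\rangle|\le f(t)\|\psi\|^{1-\vartheta}\|\psi\|_V^\vartheta$ with $f\in L^{2/(2-\vartheta)}(0,T)$, where $\vartheta=\frac13,\frac12,\frac23$ respectively. Expand $F(t)$ in the eigenfunctions of the embedding $V\subset H$, and split it at the eigenvalue $\Lambda^2$, where $\Lambda=f(t)^{1/(2-\vartheta)}$. The low part has $H$-norm at most $f\Lambda^\vartheta\in L^1(0,T)$. The high part has $V'$-norm at most $f\Lambda^{\vartheta-1}\in L^2(0,T)$.
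\end{proof}

For $c\in L^3(\Gamma_T)$ and $y=y^1+y^2\in L^3L^6+L^4L^4$, and for $\eta,\psi\in V$, set
\[
\langle B_{c,y}\eta,\psi\rangle=(\curl\eta,\curl\psi)-2(D(\psi)y,\eta)+\int_\Gamma c\,\eta_\tau\psi_\tau,\qquad
\langle Q(\eta),\psi\rangle=(D(\psi)\eta,\eta).
\]

\begin{lemma}\label{energy}
Let $F\in\cF$, $\eta_0\in H$ and $\iota\in\{0,1\}$. The problem
\[
\eta'+B_{c,y}\eta=\iota Q(\eta)+F,\qquad\eta(0)=\eta_0,
\]
has exactly one solution in $\cW$, and $\|\eta\|_\cE\le C(\|\eta_0\|+\|F\|_\cF)$. The constant depends only on $\Omega$, $T$ and bounds for the norms of $c,y^1,y^2$. The same is true of the problem $-p'+B_{c,y}^*p=F$, $p(T)=\eta_0$.
\end{lemma}

\begin{proof}
We have $\langle Q(\psi),\psi\rangle=0$. By \eqref{GN} and Young's inequality,
\[
\langle B_{c,y}\psi,\psi\rangle\ge\tfrac12\|\psi\|_V^2-C\big(1+\|c\|_{L^3(\Gamma)}^3+\|y^1\|_{L^6(\Omega)}^3+\|y^2\|_{L^4(\Omega)}^4\big)\|\psi\|^2 ,
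\]
and the bracket is integrable in time. Gronwall's lemma gives the estimate, both for solutions in $\cW$ and for Galerkin approximations built on the eigenfunctions above. By Lemma \ref{emb}, the operators $B_{c,y}$, $B^*_{c,y}$ and $Q$ map bounded sets of $\cE$ to bounded sets of $\cF$. The approximations are thus bounded in $\cW$, and compactness yields a solution. The difference of two solutions solves the homogeneous linear problem with $y$ replaced by $y+\iota(\eta_1+\eta_2)/2$, so it vanishes. The backward problem is treated in the same way.
\end{proof}

Throughout the article the data satisfy
\[
\alpha\in L^3(\Gamma_T),\qquad y_0\in L^2(\Omega),\quad\dv y_0=0,\qquad\text{and we put}\quad\beta=\alpha-2\kappa .
\]
No sign is imposed on $\alpha$.

\section{Formulation of the problem and main results}\label{s3}

Let $\cU$ be the space of pairs $(a,b)\in L^3(\Gamma_T)\times L^{3/2}(\Gamma_T)$ satisfying \eqref{flux}. Suppose for a moment that also $a\in L^2(0,T;H^{1/2}(\Gamma))$. A \emph{weak solution} of \eqref{NS} is then a divergence free $y\in L^2(0,T;H^1(\Omega))$ with $y_n=a$ and $\PP y\in L^\infty(0,T;H)$, such that
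\begin{equation}\label{weak}
\int_{\Omega_T}\big\{-y\cdot\partial_t\psi+(y\cdot\nabla)y\cdot\psi+2D(y):D(\psi)\big\}
=\int_{\Gamma_T}(b-\alpha y_\tau)\psi_\tau+(y_0,\psi(0))
\end{equation}
for all $\psi\in C^1([0,T];V)$ with $\psi(T)=0$. This is the formulation used in \cite{CC}.

\begin{theorem}\label{T1}
\textup{(i)} There is a real analytic mapping $(a,b)\mapsto y(a,b)$ from $\cU$ to $L^3L^4$ such that $y(a,b)$ is the unique weak solution of \eqref{NS} whenever $a\in L^2(0,T;H^{1/2}(\Gamma))$. Each of its derivatives is bounded on bounded sets.

\textup{(ii)} Let $1\le q<3$, and let $N\ge q/(3-q)$ be an integer. There is no polynomial map $\mathsf P$ of degree at most $N$ such that
\[
\|y(a,0)-\mathsf P(a)\|_{L^2(\Omega_T)}=o(\|a\|_q^N)\quad\text{as }\|a\|_q\to0,
\]
where $a$ ranges over the bounded functions satisfying \eqref{flux}. If $q<2$, then $a\mapsto y(a,0)\in L^2(\Omega_T)$ is not continuous at $0$ for the norm $\|\cdot\|_q$.
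\end{theorem}

By density, part (i) determines $y(a,b)$ on all of $\cU$; Definition \ref{sol} describes it directly. By part (ii), the state is a smooth function of $a\in L^q(\Gamma_T)$ exactly when $q\ge3$. For $q=2$ it is not twice differentiable.

Let $\cU_2$ be the space of $(a,b)\in\cU$ with $b\in L^2(\Gamma_T)$, normed by $\|a\|_3+\|b\|_2$. Given $y_d\in L^2(\Omega_T)$ and $\lambda_1,\lambda_2\ge0$, put
\[
J_0(a,b)=\tfrac12\|y(a,b)-y_d\|_{L^2(\Omega_T)}^2,\qquad
J(a,b)=J_0(a,b)+\tfrac{\lambda_1}2\|a\|_2^2+\tfrac{\lambda_2}2\|b\|_2^2 .
\]
For a non-empty set $\cA\subset\cU_2$ we consider the problem
\[
(\mathcal P)\qquad\text{minimize } J(a,b)\ \text{ over }\ (a,b)\in\cA .
\]

\begin{theorem}\label{T2}
\textup{(i)} Problem $(\mathcal P)$ has a solution if $\cA$ is bounded and weakly closed in $\cU_2$ and
\begin{equation}\label{tail}
\lim_{\Lambda\to\infty}\ \sup_{(a,b)\in\cA}\ \sum_{|k|>\Lambda}\int_{|\xi|>\Lambda}|\hat a(\xi,k)|^2\,d\xi=0 .
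\end{equation}

\textup{(ii)} Condition \eqref{tail} cannot be dropped. For any $\lambda_1,\lambda_2\ge0$ there are a target $y_d$ and a closed convex set $\cA$, bounded in $L^\infty(\Gamma_T)^2$, for which $(\mathcal P)$ has no solution. If $\lambda_1=0<\lambda_2$, one can take $\cA=\{(a,b)\in\cU_2:\ |a|\le1,\ |b|\le1\}$.
\end{theorem}

Condition \eqref{tail} holds if $a$ stays bounded in $L^2(0,T;H^\eps(\Gamma))$ for some $\eps>0$. It also holds if $a$ stays bounded in $H^\eps(0,T;L^2(\Gamma))$. For example, it covers finitely many fixed actuators with bounded measurable intensities. The first factor of $\mathcal H_p$ embeds in $C([0,T];L^2(\Gamma))\cap L^2(0,T;H^{1/2}(\Gamma))\subset L^4(\Gamma_T)$. Hence part (i) applies to every closed bounded convex set of controls in $\mathcal H_p$, which is the case treated in \cite{CC}.

\begin{theorem}\label{T3}
Let $\cA\subset\cU_2$ be convex, let $(a^*,b^*)$ be a local solution of $(\mathcal P)$, and let $y^*=y(a^*,b^*)$. The adjoint system
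\begin{equation}\label{adj}
\begin{cases}
-\partial_tp-2D(p)y^*+\nabla\pi=\Delta p+y^*-y_d,\quad\dv p=0&\text{in }\Omega_T,\\
p\cdot n=0,\quad[2D(p)n+(a^*+\alpha)p]\cdot\tau=0&\text{on }\Gamma_T,\\
p(T)=0&\text{in }\Omega
\end{cases}
\end{equation}
has a unique weak solution $p\in\cW$, with a pressure $\pi\in L^{6/5}L^2$. The boundary values of $\pi$, $p\cdot y^*$ and $D(p)n\cdot n$, in the sense of Sections \ref{s6} and \ref{s7}, belong to $L^{3/2}(\Gamma_T)$.

\textup{(i)} For every $(f,g)\in\cA$,
\begin{equation}\label{VI}
\int_{\Gamma_T}\Big\{\big(\pi-p\cdot y^*-2D(p)n\cdot n+\lambda_1a^*\big)(f-a^*)+\big(p\cdot\tau+\lambda_2b^*\big)(g-b^*)\Big\}\ge0 .
\end{equation}

\textup{(ii)} Suppose that $\cA=\{(a,b)\in\cU_2:\ a_-\le a\le a_+,\ b\in\mathcal B\}$, where $a_\pm$ are measurable and may be infinite. Then
\begin{equation}\label{Leg}
|p\cdot\tau|\le\frac{\lambda_1}{2c_*}\qquad\text{a.e. on }\{a_-<a^*<a_+\}.
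\end{equation}
\end{theorem}

The signs in \eqref{VI} are those of the duality formula in \cite[Section 9]{CC}. We neither claim nor need the $H^2$ regularity of $p$ stated there. It would force $(a^*+\beta)p_\tau\in H^{1/2}(\Gamma)$, which cannot be expected for discontinuous coefficients.

The bound \eqref{Leg} does not involve the target. If $a$ and $b$ are unconstrained and $\lambda_2>0$, it shows that every optimal control satisfies $|b^*|\le\lambda_1/(2c_*\lambda_2)$. The next result shows that $c_*$ is the exact constant in \eqref{cstar}.

\begin{theorem}\label{T4}
For $(a,b)\in\cU_2$, let $\bar J(a,b)$ be the infimum of $\liminf J(a_j,b_j)$ over all sequences $(a_j,b_j)\wto(a,b)$ in $\cU_2$. Then
\[
\bar J(a,b)=\inf_{\sigma\in L^{3/2}(\Gamma_T)}\Big\{J_0(a,b+\sigma)+\frac{\lambda_1}{2c_*}\|\sigma\|_1\Big\}+\frac{\lambda_1}2\|a\|_2^2+\frac{\lambda_2}2\|b\|_2^2 .
\]
\end{theorem}

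Two questions are left open. We do not know whether the state has a continuous or $C^1$ extension to $a\in L^q$ for $2\le q<3$. Nor do we know whether $(\mathcal P)$ always has a solution when $\lambda_1>0$ and $\cA$ is defined by pointwise bounds alone.

\section{State equation}\label{s4}

We first lift the datum $a$. Choose $\delta>0$ such that $(s,r)\mapsto x(s)-rn(s)$ is a $C^1$ diffeomorphism of $\Gamma\times[0,\delta]$ onto a collar of $\Gamma$, with Jacobian $\ell=1-\kappa r\ge\frac12$. Extend $n$ and $\tau$ as constants in $r$. In the collar,
\begin{equation}\label{coord}
\dv v=\ell^{-1}\big(\partial_sv_\tau-\partial_r(\ell v_n)\big),\qquad
\curl v=-\partial_rv_\tau-\ell^{-1}(\partial_sv_n-\kappa v_\tau).
\end{equation}
Let $\chi(r)$ be smooth, equal to $1$ near $0$ and supported in $[0,\delta)$. To a pair $Z=(Z_1,Z_2)$ on $\Pi=\Gamma\times(0,\infty)$ we associate the field $\widetilde Z=\chi(Z_1\tau+Z_2n)$ on $\Omega$. By \eqref{coord},
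\begin{equation}\label{transplant}
|\dv\widetilde Z-\chi(\partial_sZ_1-\partial_rZ_2)|+|\curl\widetilde Z+\chi(\partial_rZ_1+\partial_sZ_2)|\le C(|Z|+r|\nabla Z|).
\end{equation}

For $a$ with zero mean on $\Gamma$, let $e_a=\nabla h_a$, where $\Delta h_a=0$ in $\Omega$ and $\partial_nh_a=a$ on $\Gamma$.

\begin{lemma}\label{pot}
We have $\|e_a\|_{L^6(\Omega)}+\|\partial_sh_a\|_{L^3(\Gamma)}\le C\|a\|_{L^3(\Gamma)}$ and $\|e_a\|_{H^1}\le C\|a\|_{H^{1/2}(\Gamma)}$. For $a,f\in L^3(\Gamma)$ with zero mean and $\psi\in V$,
\begin{equation}\label{cancel}
2(D(\psi)e_a,e_f)=\int_\Gamma(a\,\partial_sh_f+f\,\partial_sh_a)\psi_\tau .
\end{equation}
\end{lemma}

\begin{proof}
By density we may take $a$ and $f$ smooth. If $(I-\PP)F=\nabla\varphi$, then $(e_a,F)=\int_\Gamma a\varphi$. Since $W^{1,6/5}(\Omega)$ has traces in $L^{3/2}(\Gamma)$, the $L^6$ bound follows by duality.

Let $Z_1$ and $Z_2$ have Fourier coefficients $i\sgn(k)e^{-|k|r}\hat a(k)$ and $e^{-|k|r}\hat a(k)$. Both expressions in parentheses on the left of \eqref{transplant} vanish. On $\{r<\delta\}$ the function $|Z|+r|\nabla Z|$ has $L^2$ norm at most $C\|a\|_{L^2(\Gamma)}$. By \eqref{divcurl}, $\|e_a-\widetilde Z\|_{H^1}\le C\|a\|_{L^2(\Gamma)}$. This gives the $H^1$ bound. It also gives the bound on $\partial_sh_a$, because the Hilbert transform is bounded in $L^3$.

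Finally, $\dv(e_a\otimes e_f+e_f\otimes e_a)=\nabla(e_a\cdot e_f)$ is orthogonal to $\psi$. An integration by parts gives \eqref{cancel}.
\end{proof}

Let $\mu=(k^2+i\xi)^{1/2}$, with $\re\mu\ge\max(|k|,|\mu|/\sqrt2)$. Let $M$ be the Fourier multiplier with symbol
\begin{equation}\label{symbol}
m(\xi,k)=\frac{-2ik}{\mu+|k|}.
\end{equation}
It maps real functions to real functions. The symbol is continuous away from the origin, and for $k\neq0$
\begin{equation}\label{marc}
|m|+|\mu||\partial_km|+|\mu|^2|\partial_\xi m|+|\mu|^3|\partial_k\partial_\xi m|\le C .
\end{equation}
Since $|k|\le|\mu|$ and $|\xi|\le|\mu|^2$, the Marcinkiewicz theorem \cite[Ch.~IV, \S6]{St} makes $m$ an $L^3$ multiplier on $\R^2$. Such a multiplier restricts to $\R\times(2\pi/L)\mathbb Z$ \cite{dL}. Thus $M$ is bounded in $L^2(\Gamma_T)$ and in $L^3(\Gamma_T)$.

Let $\theta$ solve the flat heat equation $\partial_t\theta=\partial_s^2\theta+\partial_r^2\theta$ on $\Pi$, with boundary value $a$ and zero initial value:
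\begin{equation}\label{theta}
\hat\theta=e^{-\mu r}\hat a,\qquad
\theta(t,\cdot,r)=\int_0^t\frac{r\,e^{-r^2/4t'}}{2\sqrt\pi\,t'^{3/2}}\;e^{t'\partial_s^2}a(t-t')\,dt' .
\end{equation}
The second part of the lifting is
\[
w_a=2\,\PP(\chi\theta\,n).
\]

\begin{proposition}\label{lift}
The map $a\mapsto w_a$ is bounded from $L^3(\Gamma_T)$ to $L^6L^3\cap L^4L^4$ and compact from $L^2(\Gamma_T)$ to $L^2(\Omega_T)$. There are a linear operator $K$, bounded in $L^3(\Gamma_T)$ and compact in $L^2(\Gamma_T)$, and a bounded linear operator $R:L^2(\Gamma_T)\to L^2(0,T;V')$ with the following property. If $a\in L^2(0,T;H^{1/2}(\Gamma))$, then $w_a\in\cW$, $w_a(0)=0$, and
\begin{gather}
w_a\cdot\tau=Ma+Ka\quad\text{on }\Gamma_T,\label{trace}\\
\langle w_a',\psi\rangle+(\curl w_a,\curl\psi)+2\langle\partial_sa,\psi_\tau\rangle=\langle Ra,\psi\rangle\qquad(\psi\in V).\label{resid}
\end{gather}
\end{proposition}

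\begin{proof}
\emph{Step 1: interior bounds.} For $t\le T$ and $q=3,4$, formula \eqref{theta} gives
\begin{gather}
\|\theta(t)\|_{L^q(\Pi)}\le C\int_0^t(t-t')^{-7/6+1/q}\|a(t')\|_{L^3(\Gamma)}\,dt',\notag\\
\|\theta(t)\|_{L^2(\Pi)}+\|r\partial_s\theta(t)\|_{L^2(\Pi)}\le C\int_0^t(t-t')^{-3/4}\|a(t')\|_{L^2(\Gamma)}\,dt' .\label{th2}
\end{gather}
The first line and the Hardy-Littlewood-Sobolev inequality in time give the bounds in $L^6L^3$ and $L^4L^4$. By Plancherel's theorem, $\|\theta\|^2_{L^2(\R\times\Pi)}$ is a constant multiple of $\sum_k\int|\hat a|^2/\re\mu\,d\xi$. The weight $1/\re\mu$ is locally integrable and vanishes at infinity. If $a_j\wto0$ in $L^2(\Gamma_T)$, then $\hat a_j\to0$ pointwise and boundedly. Hence $a\mapsto\theta$ is compact in $L^2$, and so is $a\mapsto w_a$.

By \eqref{coord}, $\curl w_a=-2\chi\ell^{-1}\partial_s\theta$. Since $k^2/\re\mu\le|k|$, the map $a\mapsto w_a$ is bounded from $L^2(0,T;H^{1/2}(\Gamma))$ to $L^2(0,T;V)$. By density it suffices to carry out the next two steps for $a\in C_c^\infty(\Gamma_T)$.

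\emph{Step 2: the trace.} For fixed $t$, let $\Phi$ be the decaying solution of
\[
(\partial_s^2+\partial_r^2)\Phi=-2\partial_s\theta\ \text{ in }\Pi,\qquad\Phi|_{r=0}=0,
\]
and put $Z=(-\partial_r\Phi,-\partial_s\Phi)$. At $r=0$ we have $Z_2=0$ and
\[
\hat Z_1=-2ik\int_0^\infty e^{-|k|r}\hat\theta\,dr=m\hat a .
\]
The energy estimate for $\Phi$ and the $H^2$ estimate for $r\Phi$ give, in $L^2(\Pi)$,
\[
\|Z\|\le2\|\theta\|,\qquad\|r\nabla Z\|\le C(\|\theta\|+\|r\partial_s\theta\|).
\]
The field $E=w_a-\widetilde Z$ is tangent to $\Gamma$. By \eqref{transplant} and \eqref{divcurl},
\[
\|E\|\le C\|\theta\|_{L^2(\Pi)},\qquad\|E\|_{H^1}\le C\big(\|\theta\|_{L^2(\Pi)}+\|r\partial_s\theta\|_{L^2(\Pi)}\big).
\]
Define $Ka=E_\tau|_\Gamma$, so that \eqref{trace} holds. By \eqref{th2}, $K$ is bounded in $L^3(\Gamma_T)$. It is compact in $L^2(\Gamma_T)$ by Step 1, since $\|E\|_{L^2(\Gamma)}^2\le C\|E\|\,\|E\|_{H^1}$.

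\emph{Step 3: the residual.} Write $\iint$ for integration over $\Pi$ in $ds\,dr$. By \eqref{coord}, one half of the left side of \eqref{resid} equals
\[
\iint\chi(\partial_s^2\theta+\partial_r^2\theta)\ell\psi_n+\iint\chi\,\partial_s\theta\,\big(\partial_r\psi_\tau+\ell^{-1}\partial_s\psi_n-\kappa\ell^{-1}\psi_\tau\big)+\int_\Gamma\partial_sa\,\psi_\tau .
\]
We have $\partial_s\psi_\tau=\partial_r(\ell\psi_n)$ and $\psi_n|_{r=0}=0$. Therefore
\[
\iint\chi\,\partial_s\theta\,\partial_r\psi_\tau+\int_\Gamma\partial_sa\,\psi_\tau=\iint\partial_r(\chi\theta)\,\partial_s\psi_\tau=-\iint\partial_r^2(\chi\theta)\,\ell\psi_n .
\]
We also subtract $\iint\chi(\partial_s^2\theta\,\psi_n+\partial_s\theta\,\partial_s\psi_n)=0$. What remains is
\begin{multline*}
\iint\chi\big[(\ell-1)\partial_s^2\theta\,\psi_n+(\ell^{-1}-1)\partial_s\theta\,\partial_s\psi_n\big]\\
+\iint\theta\big[\chi''\ell\psi_n+2\chi'\partial_r(\ell\psi_n)\big]-\iint\partial_s\theta\;\chi\kappa\ell^{-1}\psi_\tau .
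\end{multline*}
Put $\Theta=\int_r^\infty\partial_s\theta\,dr'$, so that $\hat\Theta=ik\mu^{-1}e^{-\mu r}\hat a$. For each $r\ge0$, the functions $\theta$, $r\partial_s\theta$, $r^2\partial_s^2\theta$ and $\Theta$ have $L^2(\Gamma_T)$ norm at most $C\|a\|_2$.

In the first integral we use $|\ell-1|\le Cr$ and Hardy's inequality for $\psi_n/r$. The second is bounded directly. The third equals
\[
\int_\Gamma\Theta\kappa\psi_\tau+\iint\Theta\,\partial_r(\chi\kappa\ell^{-1}\psi_\tau),
\]
which involves no derivative of $\kappa$. After integration in time, each term is at most $C\|a\|_2\|\psi\|_{L^2(0,T;V)}$. This defines $R$. Finally, \eqref{resid} bounds $w_a'$ in $L^2(0,T;V')$ when $a\in L^2(0,T;H^{1/2}(\Gamma))$.
\end{proof}

For general $a\in L^3(\Gamma_T)$ we define the tangential traces of $e_a$ and $w_a$ to be $\partial_sh_a$ and $Ma+Ka$. Both lie in $L^3(\Gamma_T)$, and they are the limits of the ordinary traces under smooth approximation of $a$.

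\begin{definition}\label{sol}
Let $(a,b)\in\cU$. A solution of \eqref{NS} is a field $y=e_a+u$, with $u=w_a+v$, $v\in\cW$ and $v(0)=\PP y_0$, such that for a.e.\ $t$ and all $\psi\in V$
\begin{equation}\label{state}
\langle v'+Ra,\psi\rangle+(\curl v,\curl\psi)-(D(\psi)u,u+2e_a)+\int_\Gamma(au_\tau+\beta y_\tau-b)\psi_\tau=0 .
\end{equation}
\end{definition}

Note that $u=\PP y$. The product $e_a\otimes e_a$, which need not lie in $L^2(\Omega_T)$, does not appear in \eqref{state}.

\begin{proposition}\label{wp}
For each $(a,b)\in\cU$ there is a unique solution $y(a,b)$, and $v$ is bounded in $\cW$ on bounded subsets of $\cU$. Moreover,
\begin{equation}\label{linbound}
\|y(0,b)\|_\cE\le C(\|y_0\|+\|b\|_{3/2}).
\end{equation}
If $a\in L^2(0,T;H^{1/2}(\Gamma))$, then Definition \ref{sol} is equivalent to the notion of weak solution \eqref{weak}.
\end{proposition}

\begin{proof}
Put $\bar y=e_a+w_a\in L^3L^6+L^4L^4$. Equation \eqref{state} reads $v'+B_{a+\beta,\bar y}v=Q(v)+F$, where
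\[
\langle F,\psi\rangle=\int_\Gamma(b-\beta\bar y_\tau-a\,w_a\cdot\tau)\psi_\tau+(D(\psi)w_a,w_a+2e_a)-\langle Ra,\psi\rangle .
\]
The boundary density lies in $L^{3/2}(\Gamma_T)$. The tensors $w_a\otimes w_a$ and $w_a\otimes e_a$ lie in $L^2(\Omega_T)$, the latter because $w_a\in L^6L^3$ and $e_a\in L^3L^6$. Hence $F\in\cF$, and Lemma \ref{energy} gives the first assertions.

Now let $a\in L^2(0,T;H^{1/2}(\Gamma))$. Then $e_a\in L^2(0,T;H^1(\Omega))$ and $w_a\in\cW$. For $y=e_a+u$ with $u\in\cE$, an integration by parts and \eqref{cancel} with $f=a$ give
\[
((y\cdot\nabla)y,\psi)=\int_\Gamma ay_\tau\psi_\tau-(D(\psi)y,y)=\int_\Gamma au_\tau\psi_\tau-(D(\psi)u,u+2e_a).
\]
Together with \eqref{Dcurl} and \eqref{resid}, this turns \eqref{weak} into \eqref{state} for $v=u-w_a\in\cE$, and conversely. The equation itself implies $v'\in\cF$.
\end{proof}

\section{Linearized state equation and differentiability}\label{s5}

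From now on we write $B=B_{a+\beta,y}$, where $y=y(a,b)=e_a+u$.

\begin{proposition}\label{lin}
The mapping $(a,b)\mapsto y(a,b)$ is real analytic from $\cU$ to $L^3L^4$, and each derivative is bounded on bounded sets. Its derivative in the direction $(f,g)\in\cU$ has the form $z=e_f+\zeta$. If $f$ is smooth, then $\zeta\in\cW$, $\zeta(0)=0$, and for all $\psi\in V$
\begin{equation}\label{lineq}
\langle\zeta'+B\zeta,\psi\rangle=\int_\Gamma(g-2\partial_sf-\beta\,\partial_sh_f-fu_\tau)\psi_\tau+2(D(\psi)u,e_f).
\end{equation}
\end{proposition}

\begin{proof}
The left side of \eqref{state}, paired with $v(0)-\PP y_0$, is a continuous polynomial map of degree two from $\cU\times\cW$ to $\cF\times H$. This follows from the estimates in the proof of Proposition \ref{wp}. Its partial derivative in $v$ is $\eta\mapsto(\eta'+B\eta,\eta(0))$. By Lemma \ref{energy} this is an isomorphism, with inverse bounded uniformly on bounded subsets of $\cU$. The analytic implicit function theorem, uniqueness, and repeated differentiation of the equation give the first assertion.

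If $\eta$ is the derivative of $v$, then $\zeta=w_f+\eta$. Differentiating \eqref{state} and replacing $Rf$ by means of \eqref{resid}, we get \eqref{lineq}.
\end{proof}

\section{Adjoint equation}\label{s6}

Let $U\in L^2(\Omega_T)$. By \eqref{Dcurl}, the weak form of \eqref{adj}, with $(a,y,U)$ in place of $(a^*,y^*,y^*-y_d)$, is
\begin{equation}\label{adjw}
-p'+B^*p=\PP U,\qquad p(T)=0 .
\end{equation}

\begin{proposition}\label{adjoint}
Problem \eqref{adjw} has a unique solution $p\in\cW$. There are $\pi\in L^{6/5}L^2$ and $\pi_\Gamma\in L^{3/2}(\Gamma_T)$ such that $-\partial_tp-2D(p)y+\nabla\pi=\Delta p+U$ in $\mathcal D'(\Omega_T)$ and, for a.e.\ $t$ and all $\varphi\in H^2(\Omega)$,
\begin{equation}\label{green}
\int_\Gamma\pi_\Gamma\,\partial_n\varphi-(\pi,\Delta\varphi)=(U+2D(p)y,\nabla\varphi)-\int_\Gamma(a+\beta)p_\tau\,\partial_s\varphi .
\end{equation}
For all $f\in L^3(\Gamma_T)$ satisfying \eqref{flux},
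\begin{equation}\label{pitrace}
\int_{\Gamma_T}\pi_\Gamma f=\int_{\Omega_T}(U+2D(p)u)\cdot e_f+\int_{\Gamma_T}(f\,\partial_sh_a-\beta\,\partial_sh_f)p_\tau .
\end{equation}
\end{proposition}

When $p$ and $\pi$ are regular, $\curl p=-(a+\beta)p_\tau$ on $\Gamma$. Then \eqref{green} is Green's formula for $(\nabla\pi,\nabla\varphi)$, and $\pi_\Gamma$ is the ordinary trace of $\pi$. In general we call $\pi_\Gamma$ the boundary value of $\pi$.

\begin{proof}
Lemma \ref{energy} gives $p$. We have $D(p)\in L^2(\Omega_T)$, $u\in L^6L^3$ and $p_\tau\in L^3(\Gamma_T)$. By Lemma \ref{pot}, the right side of \eqref{pitrace} is at most $C\|f\|_3$. It therefore defines $\pi_\Gamma\in L^{3/2}(\Gamma_T)$, up to a function of time.

By \eqref{cancel}, this definition says that \eqref{green} holds for harmonic $\varphi\in H^2(\Omega)$. Hence the functional
\[
\varphi\mapsto\int_\Gamma\pi_\Gamma\,\partial_n\varphi-(U+2D(p)y,\nabla\varphi)+\int_\Gamma(a+\beta)p_\tau\,\partial_s\varphi
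\]
vanishes on the kernel of the surjection $\Delta:H^2(\Omega)\to L^2(\Omega)$. Its norm lies in $L^{6/5}(0,T)$, since $D(p)y\in L^{6/5}L^{4/3}$. It thus equals $(\pi,\Delta\varphi)$ for some $\pi\in L^{6/5}L^2$, which is \eqref{green}.

For $\phi\in C_c^\infty(\Omega_T)$ write $\phi=\PP\phi+\nabla\varphi$. Then $\varphi(t)\in H^2(\Omega)$ by \eqref{divcurl}, $\partial_n\varphi=0$, and $(\PP\phi)_\tau=-\partial_s\varphi$ on $\Gamma$. Testing \eqref{adjw} with $\PP\phi$ and using \eqref{green}, we obtain
\[
\int_{\Omega_T}\big\{p\cdot\partial_t\phi+\curl p\,\curl\phi-\pi\dv\phi-(U+2D(p)y)\cdot\phi\big\}=0 .\qedhere
\]
\end{proof}

\section{Duality property}\label{s7}

For a regular field $p\in V$ one has, on $\Gamma$,
\[
p\cdot y=p_\tau y_\tau,\qquad D(p)n\cdot n=-D(p)\tau\cdot\tau=-\partial_sp_\tau .
\]
We use the right-hand sides to define these boundary values in general.

\begin{proposition}\label{dual}
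The solution of \eqref{adjw} satisfies $\partial_sp_\tau\in L^{3/2}(\Gamma_T)$. For every $(f,g)\in\cU$, the derivative $z$ of Proposition \ref{lin} satisfies
\begin{equation}\label{duality}
\int_{\Omega_T}U\cdot z=\int_{\Gamma_T}\big\{g\,p_\tau+f\,(\pi_\Gamma-p_\tau y_\tau+2\partial_sp_\tau)\big\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $f$ be smooth. Since $\zeta,p\in\cW$ and $\zeta(0)=p(T)=0$, equation \eqref{adjw} gives $\int_{\Omega_T}U\cdot\zeta=\int_0^T\langle\zeta'+B\zeta,p\rangle\,dt$. We insert \eqref{lineq}, add $\int_{\Omega_T}U\cdot e_f$, and use \eqref{pitrace} and $y_\tau=u_\tau+\partial_sh_a$. The result is
\[
\int_{\Omega_T}U\cdot z=\int_{\Gamma_T}\big\{g\,p_\tau+f(\pi_\Gamma-p_\tau y_\tau)\big\}-2\int_{\Gamma_T}p_\tau\,\partial_sf .
\]
Take $g=0$. By Proposition \ref{lin}, all terms but the last are at most $C\|f\|_3$, so the last one is too. Subtracting from $f$ its mean over $\Gamma$ does not change $\partial_sf$. Hence this bound holds for all smooth $f$, and $\partial_sp_\tau\in L^{3/2}(\Gamma_T)$. Formula \eqref{duality} follows by density.
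\end{proof}

\section{Weak limits of controls}\label{s8}

For $k\ne0$ write $\xi=k^2\sinh2\vartheta$, so that $\mu=|k|(\cosh\vartheta+i\sinh\vartheta)$. Then \eqref{symbol} gives
\begin{equation}\label{rem}
\re m=-\sgn(k)\,\frac{\sinh\vartheta}{\cosh\vartheta\,(1+\cosh\vartheta)} .
\end{equation}
With $x=\cosh\vartheta$, its square is $(x-1)/(x^2(x+1))$. This is maximal when $x^2=x+1$, and the maximum is $x^{-5}$. Consequently
\begin{equation}\label{max}
|\re m|\le c_*,\qquad\re m(\pm\xi_*k^2,k)=\mp c_*\ \ (k>0),\qquad\xi_*=2\Big(\frac{1+\sqrt5}2\Big)^{3/2}.
\end{equation}

\begin{proposition}\label{closure}
Let $(a_j,b_j)\wto(a,b)$ in $\cU$ and $d_j=a_j-a$. Suppose, as we may after extracting a subsequence, that $d_j^2\wto\nu$ and $-d_jMd_j\wto\sigma$ in $L^{3/2}(\Gamma_T)$. Then:
\begin{enumerate}
\item[(i)] $\PP y(a_j,b_j)\to\PP y(a,b+\sigma)$ and $y(a_j,b_j)\wto y(a,b+\sigma)$ in $L^2(\Omega_T)$;
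\item[(ii)] $|\sigma|\le c_*\nu$ a.e.;
\item[(iii)] $\sigma=0$ if the sequence satisfies \eqref{tail}.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Write $y(a_j,b_j)=e_{a_j}+u_j$ and $u_j=w_{a_j}+v_j$. The $v_j$ are bounded in $\cW$. Along a subsequence they converge to some $v$, weakly-$*$ in $\cE$ and strongly in $L^2(\Omega_T)$ and $L^2(\Gamma_T)$. By Proposition \ref{lift}, $u_j\to u=w_a+v$ in $L^2(\Omega_T)$ and $Ka_j\to Ka$ in $L^2(\Gamma_T)$.

The tensors $u_j\otimes(u_j+2e_{a_j})$ are bounded in $L^2(\Omega_T)$. They are products of a strongly and a weakly convergent factor, so they converge weakly to $u\otimes(u+2e_a)$. In the same way,
\[
a_j\,u_j\cdot\tau=a_j(v_j\cdot\tau+Ka_j)+a_jMa_j\wto au_\tau-\sigma\quad\text{in }L^{3/2}(\Gamma_T).
\]
The remaining terms of \eqref{state} are linear. We test with $\psi\in C^1([0,T];V)$, $\psi(T)=0$, and pass to the limit. Then $v$ solves \eqref{state} with $b+\sigma$ in place of $b$. By uniqueness the whole sequence converges.

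(ii) We work on one component of $\Gamma$. The commutator of $M$ with $e^{i(\xi't+k's)}$ is that exponential times the multiplier $m(\xi+\xi',k+k')-m(\xi,k)$. By \eqref{marc}, this symbol vanishes at infinity. Moreover $\hat d_j\to0$ pointwise and boundedly. Hence $\varphi Md_j-M(\varphi d_j)\to0$ in $L^2$ for every real trigonometric polynomial $\varphi(t,s)$. With the Fourier transform normalized to be unitary, we get
\begin{equation}\label{hmeas}
\int_{\Gamma_T}\varphi^2\sigma=-\lim_j\sum_k\int_\R\re m\;|\widehat{\varphi d_j}|^2\,d\xi .
\end{equation}
By \eqref{max}, $|\int\varphi^2\sigma|\le c_*\int\varphi^2\nu$. This extends to all continuous $\varphi$ by uniform approximation, and (ii) follows.

(iii) The function $\widehat{\varphi d_j}$ is a finite combination of translates of $\hat d_j$. The region $\{|k|,|\xi|>\Lambda\}$ therefore contributes to \eqref{hmeas} an amount that tends to $0$ as $\Lambda\to\infty$, uniformly in $j$. On the complement of this region, $\re m$ vanishes at infinity by \eqref{rem}, so its contribution tends to $0$ as $j\to\infty$. Thus $\int\varphi^2\sigma=0$ for all $\varphi$.
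\end{proof}

\begin{proposition}\label{waves}
Let $\sigma\in L^{3/2}(\Gamma_T)$ and $\rho=(2|\sigma|/c_*)^{1/2}$. There are functions $d_j$ satisfying \eqref{flux}, with $|d_j|\le2\rho$ and $d_j\wto0$ in $L^3(\Gamma_T)$, such that for all $(a,b)\in\cU$
\[
y(a+d_j,b)\to y(a,b+\sigma)\ \text{ in }L^2(\Omega_T),\qquad\|a+d_j\|_2^2\to\|a\|_2^2+\|\sigma\|_1/c_* .
\]
For a constant $l\ge0$, the functions $ld_j$ correspond to $l^2\sigma$.
\end{proposition}

\begin{proof}
On a component of length $L$, let $k_j=2\pi j/L$ and $\phi_j=k_js+\sgn(\sigma)\,\xi_*k_j^2t$. Put
\[
d_j=\rho\,(\cos\phi_j-c_j(t)),\qquad c_j(t)=\int_\Gamma\rho\cos\phi_j\Big/\int_\Gamma\rho ,
\]
with $c_j(t)=0$ if $\rho(t,\cdot)=0$. Then $|c_j|\le1$, and $c_j\to0$ a.e.\ by the Riemann-Lebesgue lemma. So $\rho c_j\to0$ in $L^3$, whence $d_j\wto0$ and $d_j^2\wto\rho^2/2=|\sigma|/c_*$.

Let $\rho_\pm=\rho\,1_{\{\pm\sigma>0\}}$ and $m_\pm=m(\pm\xi_*,1)$. The symbol is invariant under $(\xi,k)\mapsto(\lambda^2\xi,\lambda k)$ for $\lambda>0$. Dominated convergence on the Fourier side therefore gives
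\begin{equation}\label{Mwave}
M(\rho_\pm\cos\phi_j)-\rho_\pm\re(m_\pm e^{i\phi_j})\to0\quad\text{in }L^2 .
\end{equation}
By \eqref{max}, $-d_jMd_j\wto\frac12c_*(\rho_+^2-\rho_-^2)=\sigma$.

For a.e.\ $t$ we have $d_j(t)\wto0$ in $L^2(\Gamma)$, hence $d_j(t)\to0$ in $H^{-1/2}(\Gamma)$. By dominated convergence, $e_{d_j}\to0$ in $L^2(\Omega_T)$. Proposition \ref{closure}(i) completes the proof.
\end{proof}

We shall also use the following observation. The field $\psi=\PP(-x_2,x_1)$ lies in $V$, and $\int_\Gamma\psi_\tau=\int_\Omega\curl\psi=2|\Omega|$. By \eqref{state} and \eqref{lineq}, it follows that
\begin{equation}\label{inj}
y(0,c)\ne y(0,0)\ \text{ for constants }c\ne0,\qquad\tfrac{d}{dc}\,y(0,c)\big|_{c=0}\neq0 .
\end{equation}

\section{Proof of the main results}\label{s9}

\subsection{Proof of Theorem \ref{T1}}
Part (i) is contained in Propositions \ref{wp} and \ref{lin}. For part (ii), suppose that $\mathsf P$ exists. We shall show that a family of Navier-Stokes flows in the half-plane then depends linearly on its boundary stress, and that this is impossible.

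\emph{Step 1: finite differences.} Choose coordinates in which the point $s=0$ of $\Gamma$ is the origin and $\Omega$ is locally $\{x_2>\gamma(x_1)\}$, with $\gamma\in C^2$ and $\gamma(0)=\gamma'(0)=0$. Fix $\Sigma\in C_c^\infty((0,1)\times\R)$ with $\Sigma\ge0$ and $\Sigma\not\equiv0$. Put
\[
\sigma_\eps=\eps^{-2}\Sigma(t/\eps^2,s/\eps),\qquad y_l^\eps=y(0,l^2\sigma_\eps),\qquad l=0,1,2,\dots
\]
The functions $d_j$ associated with $\sigma_\eps$ in Proposition \ref{waves} satisfy $\|d_j\|_q\le C\eps^{3/q-1}$, and $y(ld_j,0)\to y_l^\eps$. Let $\nabla_l^{N+1}$ denote the forward difference of order $N+1$ in $l$. It annihilates $\mathsf P(ld_j)$. Letting $j\to\infty$, we obtain for each $l$
\begin{equation}\label{diff}
\|\nabla_l^{N+1}y_l^\eps\|_{L^2(\Omega_T)}=o(\eps^{N(3/q-1)})=o(\eps)\qquad(\eps\to0).
\end{equation}

\emph{Step 2: blow-up.} Let $Y_l^\eps(t,x)=\eps\,y_l^\eps(\eps^2t,\eps x)$ on $(0,1)\times\eps^{-1}\Omega$, extended by zero. By \eqref{diff}, $\nabla_l^{N+1}Y_l^\eps\to0$ in $L^2((0,1)\times\R^2)$.

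Since $\|\sigma_\eps\|_{3/2}$ does not depend on $\eps$, estimate \eqref{linbound} applies uniformly. By scale invariance, the following are at most $C(1+l^2)$: the norms of $Y_l^\eps$ in $L^\infty_tL^2_x$ and $L^4_{t,x}$, the $L^2_{t,x}$ norm of its gradient in $\eps^{-1}\Omega$, and the $L^3$ norm of its trace. Along a sequence $\eps\to0$, each $Y_l^\eps$ converges weakly to a divergence free field $Y_l$ on $(0,1)\times\R^2_+$. This field is tangent to the boundary and obeys the same interior bounds.

The convergence is strong in $L^2$ on bounded sets. Indeed, by the equation, $t\mapsto\int Y_l^\eps(t)\cdot\psi$ is equicontinuous for each solenoidal $\psi\in C_c^\infty(\R^2_+)$. Hence $Y_l^\eps(t)\wto Y_l(t)$ in $L^2(\R^2)$ for every $t$. The gradient bound then gives strong convergence on compact subsets of $\R^2_+$, and the $L^4$ bound controls the strip near the boundary.

Let $\psi=\nabla^\perp\varphi$, where $\nabla^\perp=(-\partial_2,\partial_1)$ and $\varphi\in C_c^\infty([0,1)\times\R^2)$ vanishes on $\{x_2=0\}$. The fields $\nabla^\perp[\varphi(t,x_1,x_2-\eps^{-1}\gamma(\eps x_1))]$ are admissible in the rescaled equation \eqref{state}, and they tend to $\psi$ in $C^1$. The friction term is $O(\|\beta\|_{L^3((0,\eps^2)\times\Gamma)})$. The initial term is $O(\|y_0\|_{L^2(\Omega\cap\{|x|<C\eps\})})$. Both tend to zero, so
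\begin{equation}\label{half}
\int_0^1\!\!\int_{\R^2_+}\big\{-Y_l\cdot\partial_t\psi+\curl Y_l\,\curl\psi-D(\psi)Y_l\cdot Y_l\big\}=l^2\int_0^1\!\!\int_{\{x_2=0\}}\Sigma\,\psi_1 .
\end{equation}

\emph{Step 3: the contradiction.} Since $\nabla_l^{N+1}Y_l=0$, the field $Y_l$ is a polynomial in $l$. Its degree is at most two, by the bound $C(1+l^2)$. Also $Y_0=0$, because the $L^4$ norm of $Y_0^\eps$ is that of the fixed function $y(0,0)$ on $(0,\eps^2)\times\Omega$. Thus $Y_l=lY^{(1)}+l^2Y^{(2)}$, and we compare powers of $l$ in \eqref{half}.

The terms of order $l$ say that $Y^{(1)}$ solves the free-slip Stokes problem with zero data. Reflection across $\{x_2=0\}$ shows that finite energy solutions of this problem are unique, so $Y^{(1)}=0$.

The terms of order $l^2$ say that $Y^{(2)}$ solves the same problem with boundary stress $\Sigma$. Therefore $Y^{(2)}=\nabla^\perp\Phi$, where $\Delta\Phi=\omega$ and $\Phi|_{x_2=0}=0$. Here $\omega\ge0$ solves the heat equation in $\R^2_+$ with boundary value $\Sigma$ and zero initial value. These functions are smooth up to the boundary.

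The terms of order $l^4$ give $Y^{(2)}\cdot\nabla\omega=0$. On $\{x_2=0\}$ this reads $\partial_2\Phi\;\partial_1\Sigma=0$. Choose a point where $\partial_1\Sigma\ne0$. At that time $\omega\ge0$ and $\omega\not\equiv0$, so $\partial_2\Phi<0$ on the whole boundary by Hopf's lemma. This is a contradiction.

\emph{Step 4: the case $q<2$.} Fix $\Lambda>1$. Choose sets $S_i\subset(0,T)$ of measure $T/\Lambda$ such that $\sigma_i=\Lambda1_{S_i}(t)\wto1$. By Proposition \ref{closure}, $y(0,\sigma_i)\to y(0,1)$. The functions $d_j$ associated with $\sigma_i$ satisfy $\|d_j\|_q^q\le C\Lambda^{q/2-1}$, and $y(d_j,0)\to y(0,\sigma_i)$. Since $\Lambda$ is arbitrary, there are controls tending to $0$ in $L^q$ whose states tend to $y(0,1)$. By \eqref{inj}, this differs from $y(0,0)$. \qed

\subsection{Proof of Theorem \ref{T2}}
(i) A subsequence of a minimizing sequence converges weakly in $\cU_2$ to some $(a,b)\in\cA$. By Proposition \ref{closure}(i) and (iii), the states converge weakly to $y(a,b)$. Weak lower semicontinuity of the norms shows that $(a,b)$ is optimal.

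(ii) Let $d_j=\cos(k_js+\xi_*k_j^2t)$. These are the functions of Proposition \ref{waves} for $\sigma=c_*/2$.

First let $\lambda_1=0<\lambda_2$, $\cA=\{|a|\le1,\ |b|\le1\}$ and $y_d=y(0,c_*/2)$. Then $J(d_j,0)\to0$. If $J(a,b)=0$, then $b=0$ and $y(a,0)=y(0,c_*/2)$. Comparing normal traces gives $a=0$, which contradicts \eqref{inj}.

Now let $\lambda_1,\lambda_2\ge0$ be arbitrary. Put
\[
Y(\varrho)=y(0,\varrho c_*/2),\qquad y_d=Y(0)+\Lambda Y'(0),\qquad
\Psi(\varrho)=\tfrac12\|Y(\varrho)-y_d\|^2_{L^2(\Omega_T)}+\tfrac{\lambda_1}4|\Gamma_T|\varrho .
\]
By \eqref{inj}, $\Psi'(0)<0$ for large $\Lambda$. Fix such a $\Lambda$, and fix $\rho\in(0,1)$ with $\Psi'<0$ on $[0,\rho^2]$. For $x\in\ell^1$ let
\[
a_x=\sum_jx_jd_j,\qquad\mathcal R(x)=J(a_x,0)-\Psi(|x|_{\ell^2}^2).
\]
Let $X_N\subset\ell^1$ consist of the sequences supported in $\{j\ge N\}$. We claim that $\mathcal R\to0$ uniformly on the ball of radius $2$ of $X_N$, as $N\to\infty$.

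Take $x=x^N$ in this ball, with $|x|^2_{\ell^2}\to\varrho$ along a subsequence. Then $a_x\wto0$ and $e_{a_x}\to0$ in $L^2(\Omega_T)$. Expand $a_x^2$ and $a_xMa_x$, using \eqref{Mwave}. The coefficients are bounded in $\ell^1$, and every non-constant term has time frequency at least $cN$. Hence $a_x^2\wto\varrho/2$ and $-a_xMa_x\wto\varrho c_*/2$. Proposition \ref{closure}(i) gives $J(a_x,0)\to\Psi(\varrho)$, which proves the claim. The second derivative of $\mathcal R$ is bounded on bounded sets by Theorem \ref{T1}(i). By Taylor's formula, the derivative of $\mathcal R|_{X_N}$ also tends to $0$, uniformly on the unit ball.

By the claim we can choose $\rho_j\in(0,\rho)$ with $\rho_j\to\rho$ and $J(\rho_jd_j,0)>\Psi(\rho^2)$ for all large $j$. For large $N$ let
\[
\cA=\Big\{\Big(\sum_{j\ge N}t_j\rho_jd_j,\ 0\Big):\ t_j\ge0,\ \sum_jt_j\le1\Big\}.
\]
This set is convex and bounded in $L^\infty$. It is closed, since $d_j\wto0$. Moreover $\inf_\cA J\le\lim J(\rho_jd_j,0)=\Psi(\rho^2)$.

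Suppose that $(t_j)$ gives a minimizer, and put $x_j=t_j\rho_j$. Then $\Psi(|x|^2_{\ell^2})\le\Psi(\rho^2)+o(1)$ as $N\to\infty$. Hence $\max t_j\ge\sum t_j^2\ge\frac9{10}$ for large $N$. Write $\max t_j=t_i=1-\delta$. Consider the direction from $x$ to the vertex corresponding to $\rho_id_i$. It has $\ell^1$ norm at most $2\delta$, and the derivative of $|x|_{\ell^2}^2$ along it is at least
\[
2\big(\rho_i^2\,\delta(1-\delta)-\rho^2\delta^2\big)\ge\rho^2\delta .
\]
The derivative of $J$ along it is thus at most $-(c-o(1))\delta$, with $c>0$ independent of $N$. For large $N$, minimality forces $\delta=0$. But $J(\rho_id_i,0)>\Psi(\rho^2)\ge\inf_\cA J$, a contradiction. \qed

\subsection{Proof of Theorem \ref{T3}}
Apply Propositions \ref{adjoint} and \ref{dual} at $(a^*,b^*)$, with $U=y^*-y_d$. They give $p$, $\pi$ and the three boundary values, and \eqref{duality} is the derivative of $J_0$. For $(f,g)\in\cA$, the derivative of $J$ at $(a^*,b^*)$ in the direction $(f-a^*,g-b^*)$ is non-negative. This is \eqref{VI}.

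To prove (ii), fix $\eps>0$ and a measurable set $S\subset\{a_-+\eps\le a^*\le a_+-\eps\}$. Let $\sigma=\pm\delta1_S$, and take $d_j$ from Proposition \ref{waves}. These functions vanish outside $S$, and $|d_j|\le2(2\delta/c_*)^{1/2}$. For small $\delta>0$, the controls $(a^*+d_j,b^*)$ are therefore admissible and close to $(a^*,b^*)$. Letting $j\to\infty$ in $J(a^*+d_j,b^*)\ge J(a^*,b^*)$, we get
\[
J_0(a^*,b^*\pm\delta1_S)-J_0(a^*,b^*)+\frac{\lambda_1}{2c_*}\,\delta|S|\ge0 .
\]
Divide by $\delta$ and let $\delta\to0$. By \eqref{duality} with $f=0$, we obtain $|\int_Sp_\tau|\le\lambda_1|S|/(2c_*)$. Since $S$ and $\eps$ are arbitrary, \eqref{Leg} follows. \qed

\subsection{Proof of Theorem \ref{T4}}
Let $(a_j,b_j)\wto(a,b)$ in $\cU_2$. Pass to a subsequence that realizes $\liminf J(a_j,b_j)$ and to which Proposition \ref{closure} applies. Then
\[
\liminf J_0(a_j,b_j)\ge J_0(a,b+\sigma),\qquad
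\lim\|a_j\|_2^2=\|a\|_2^2+\int_{\Gamma_T}\nu\ge\|a\|_2^2+\frac{\|\sigma\|_1}{c_*},
\]
and $\liminf\|b_j\|_2\ge\|b\|_2$. This gives the lower bound for $\bar J$. For the upper bound, take any $\sigma\in L^{3/2}(\Gamma_T)$ and use the sequence $(a+d_j,b)$ of Proposition \ref{waves}. \qed

\begin{thebibliography}{99}

\bibitem{Am} \textsc{Amann H.}, \emph{Navier-Stokes equations with nonhomogeneous Dirichlet data.} J. Nonlinear Math. Phys. \textbf{10}, Suppl. 1 (2003), 1--11.

\bibitem{AL} \textsc{Antoni\'c N., Lazar M.}, \emph{Parabolic H-measures.} J. Funct. Anal. \textbf{265} (2013), 1190--1239.

\bibitem{BLS} \textsc{Bai X., Li S., Su X.}, \emph{On well-posedness theory of very weak solutions to Navier-Stokes equations on irregular domains with nonhomogeneous Dirichlet boundary data.} arXiv:2607.23234.

\bibitem{Bo} \textsc{Bourgain J.}, \emph{Periodic Korteweg de Vries equation with measures as initial data.} Selecta Math. \textbf{3} (1997), 115--159.

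\bibitem{CK} \textsc{Casas E., Kunisch K.}, \emph{Well-posedness of evolutionary Navier-Stokes equations with forces of low regularity on two-dimensional domains.} ESAIM Control Optim. Calc. Var. \textbf{27} (2021), article 61.

\bibitem{CC} \textsc{Chemetov N.V., Cipriano F.}, \emph{Injection-suction control for Navier-Stokes equations with slippage.} arXiv:1706.05531. Journal version: SIAM J. Control Optim. \textbf{56} (2018). Our references are to the arXiv text.

\bibitem{CC2} \textsc{Chemetov N.V., Cipriano F.}, \emph{A boundary control problem for stochastic 2D-Navier-Stokes equations.} arXiv:2312.05935.

\bibitem{CC3} \textsc{Chemetov N.V., Cipriano F.}, \emph{Optimal control of Newtonian fluids in a stochastic environment.} arXiv:2409.00479.

\bibitem{dL} \textsc{de Leeuw K.}, \emph{On $L_p$ multipliers.} Ann. of Math. \textbf{81} (1965), 364--379.

\bibitem{FGH} \textsc{Fursikov A.V., Gunzburger M.D., Hou L.S.}, \emph{Optimal Dirichlet control and inhomogeneous boundary value problems for the unsteady Navier-Stokes equations.} ESAIM Proc. \textbf{4} (1998), 97--116.

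\bibitem{Ge} \textsc{G\'erard P.}, \emph{Microlocal defect measures.} Comm. Partial Differential Equations \textbf{16} (1991), 1761--1794.

\bibitem{GR} \textsc{Girault V., Raviart P.-A.}, \emph{Finite Element Methods for Navier-Stokes Equations.} Springer, 1986.

\bibitem{HF} \textsc{Hoepffner J., Fukagata K.}, \emph{Pumping or drag reduction?} J. Fluid Mech. \textbf{635} (2009), 171--187.

\bibitem{Il} \textsc{Ilin K.}, \emph{Steady streaming in a channel with permeable walls.} arXiv:1110.1294.

\bibitem{Ray} \textsc{Raymond J.-P.}, \emph{Stokes and Navier-Stokes equations with nonhomogeneous boundary conditions.} Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{24} (2007), 921--951.

\bibitem{SS} \textsc{Simader C.G., Sohr H.}, \emph{A new approach to the Helmholtz decomposition and the Neumann problem in $L^q$-spaces for bounded and exterior domains.} In: Mathematical Problems Relating to the Navier-Stokes Equation, World Scientific, 1992, 1--35.

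\bibitem{Si} \textsc{Simon J.}, \emph{Compact sets in the space $L^p(0,T;B)$.} Ann. Mat. Pura Appl. \textbf{146} (1987), 65--96.

\bibitem{St} \textsc{Stein E.M.}, \emph{Singular Integrals and Differentiability Properties of Functions.} Princeton University Press, 1970.

\bibitem{Ta} \textsc{Tartar L.}, \emph{H-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations.} Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 193--230.

\bibitem{Te} \textsc{Temam R.}, \emph{Navier-Stokes Equations: Theory and Numerical Analysis.} AMS Chelsea, 2001.

\end{thebibliography}

\end{document}
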